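\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title{Schatten-class Truncated Toeplitz Operators\\ with Arbitrary Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $H^2$ be the Hardy space of the unit disk, regarded as a subspace of $L^2$ on the unit circle $\T$. A nonconstant inner function $u$ determines the model space
$$K_u=H^2\ominus uH^2,$$
the orthogonal projection $P_u$ onto it, and the conjugation $Cg=u\overline{zg}$. For $f\in L^2$, Sarason's truncated Toeplitz operator (TTO) with symbol $f$ is defined on the dense subspace $K_u\cap L^\infty$ by
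$$A_fg=P_u(fg);$$
see \cite{Sarason}. We write $s_1\ge s_2\ge\cdots$ for the singular values of a compact operator. The Schatten class $S_p$ consists of the operators for which this sequence is in $\ell^p$.

Lopatto and Rochberg \cite[Theorem 1]{LR} proved that for an analytic symbol $\phi\in K_u$ and $0<p<\infty$, the operator $A_\phi$ is in $S_p$ exactly when $C\phi$ is in the Besov space $B_p$. Their proof is a reduction to the theorem of Peller and Semmes on Hankel operators \cite{PellerBook,Semmes}. For general symbols they settled the case $p=2$, and they treated other exponents under extra hypotheses on $u$ or $f$. The general case does not reduce to the analytic one, since a TTO of rank one can have unbounded analytic and conjugate analytic parts \cite{BCFMT}.

The purpose of this paper is to remove the hypothesis of analyticity. We give necessary and sufficient conditions for $A_f\in S_p$ for every inner function $u$, every $f\in L^2$, and every $0<p<\infty$.

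Here is an outline. In Section 2 we pass from $f$ to a transform $\Phi$, which plays the role of $C\phi$. The operator $A_f$ is then represented by the divided difference of $\Phi$, acting between the $L^2$ spaces of two Clark measures. The symbol is never split.

Theorem 1 treats $1<p<\infty$. Let $\beta_n$ be the largest $L^2$ norm that the divided difference can attain simultaneously on $n$ rectangles which have disjoint sides and stay away from the diagonal. Then $A_f\in S_p$ if and only if $\{\beta_n\}\in\ell^p$.

For $p\le1$ the size of the divided difference does not determine the size of the Schatten norm. Theorem 2, which covers $0<p<2$, uses instead the rate at which $\Phi$ can be approximated by rational interpolants. The constants in Theorems 1 and 2 depend only on $p$.

In the last section we suppose that $u$ is one-component. Theorem 3 shows that the criterion is then membership of $\Phi$ in an oscillation Besov space of the Clark measure, for all $0<p<\infty$. This is the description conjectured by Bessonov \cite[Section 4.3]{BesF}, with the oscillations taken here over tripled dyadic arcs. For general $u$ and $p\le 1$ our criterion is variational, and we do not obtain a local one.

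Apart from \cite{LR}, the closest earlier results concern the Paley--Wiener space. There the problem was solved by Rochberg \cite{Rochberg} and Peller \cite{Peller88}, and Bessonov \cite{BesPW} proved the analogue of Theorem 3. For one-component $u$, bounded and compact TTOs are described in \cite{BesD,BesF}, and Schatten-class embeddings of $K_u$ in \cite{Baranov,ALMP}. Looi \cite{Looi} and Ma \cite{Ma} recently showed that every other model space carries bounded TTOs without bounded symbols, and Ma's examples include trace class operators. The Schatten theory of commutators on metric spaces (see \cite{Hytonen} and its references) assumes doubling measures, whereas a Clark measure can be any finite singular measure. We know of no earlier criterion, for any $p\ne2$, that covers all $u$ and all symbols.

\section{Using Clark Measures}

Let $\sigma$ and $\omega$ be the positive measures on $\T$ whose Poisson integrals are
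$$\operatorname{Re}\frac{1+u}{1-u}\qquad\text{and}\qquad\operatorname{Re}\frac{1-u}{1+u}.$$
We use the following theorems of Clark \cite{Clark} and Poltoratski \cite{Polt}. The nontangential limit of $u$ is $1$ a.e.\ for $\sigma$ and $-1$ a.e.\ for $\omega$, so these measures are mutually singular. Taking nontangential limits maps $K_u$ unitarily onto $L^2(\sigma)$ and onto $L^2(\omega)$, and for $g\in K_u$
\begin{equation}\label{clark}
g(z)=(1-u(z))\int\frac{g(\xi)\,d\sigma(\xi)}{1-\bar\xi z}=(1+u(z))\int\frac{g(\zeta)\,d\omega(\zeta)}{1-\bar\zeta z}.
\end{equation}
In the same way $K_{u^2}$ is identified with $L^2(\nu)$, where $\nu=(\sigma+\omega)/2$.

Fix $A=A_f$ and put
$$\Phi=\overline{P_{u^2}(u\bar f)}\in L^2(\nu),\qquad D(\zeta,\xi)=D_\Phi(\zeta,\xi)=\frac{\Phi(\zeta)-\Phi(\xi)}{\zeta-\xi}.$$
If $f=\phi\in K_u$, then $\Phi$ is $\overline{zC\phi}$ up to an additive constant. Every element of $L^2(\nu)$ arises from some $f$. The diagonal is null for $\omega\times\sigma$, and all norms of kernels refer to this product measure. Let $Z$ denote multiplication by the independent variable. We consider bounded operators $T:L^2(\sigma)\to L^2(\omega)$ such that
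\begin{equation}\label{comm}
ZT-TZ\ \text{ is the integral operator with kernel }\ \Phi(\zeta)-\Phi(\xi).
\end{equation}
The next lemma is a version of Bessonov's commutator representation \cite[Section 4.1]{BesF}. We include a proof.

\begin{lemma}\label{rep}
The operator $A$ is bounded if and only if \eqref{comm} has a bounded solution $T$. In that case $A=U_1TU_2$ with $U_1,U_2$ unitary. Moreover, $1_ET1_F$ is the integral operator with kernel $D$ on $E\times F$ whenever $D\in L^2(E\times F)$.
\end{lemma}

\begin{proof}
For bounded $g,h\in K_u$ we have $zgh\in K_{u^2}$, so
$$b(g,h):=\langle Ag,Ch\rangle=\langle zgh,u\bar f\rangle=\int zgh\,\Phi\,d\nu.$$
The middle expression shows that $b$ is $L^2$ continuous in each variable separately. Let $U_+$ and $U_-$ be the unitaries on $K_u$ that correspond to $Z$ on $L^2(\sigma)$ and $L^2(\omega)$. By \eqref{clark},
$$U_+g=zg+(1-u)\int\xi g\,d\sigma,\qquad U_-h=zh+(1+u)\int\zeta h\,d\omega.$$
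Thus $U_\pm$ and their inverses preserve boundedness. Since $(1-u)\nu=\omega$ and $(1+u)\nu=\sigma$,
\begin{equation}\label{form}
b(U_+g,h)-b(g,U_-h)=\iint(\Phi(\zeta)-\Phi(\xi))\,\xi g(\xi)\,\zeta h(\zeta)\,d\sigma(\xi)\,d\omega(\zeta).
\end{equation}
Every bounded bilinear form on $K_u$ can be written as $b_T(g,h)=-\int(TZg)(Zh)\,d\omega$, and $b_T$ satisfies \eqref{form} exactly when $T$ satisfies \eqref{comm}. Hence a bounded $A$ yields a solution with $A=U_1TU_2$.

Conversely, let $T$ be any bounded solution and put $b'=b-b_T$. Let $g_0,h_0$ be the multiples of $1-\overline{u(0)}u$ which equal $1$ in $L^2(\sigma)$ and $L^2(\omega)$, respectively. By \eqref{form}, $b'(U_+^jg_0,U_-^kh_0)=c_{j+k}$ depends only on $j+k$. By separate continuity, the $c_n$ are the moments of a measure absolutely continuous for $\sigma$, and also of one absolutely continuous for $\omega$. So they vanish, and separate continuity gives $b'=0$.

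Finally, the difference of the two operators in the last assertion intertwines $Z$ on the $L^2$ spaces of mutually singular measures. It is therefore zero.
\end{proof}

In particular $\|A\|_{S_2}=\|D\|_{L^2}$, whether or not these are finite. Call a pair of Borel sets $E,F\subset\T$, or the rectangle $E\times F$, \emph{separated} if
$$\dist(E,F)>0\quad\text{and}\quad\dist(E,F)\ge2\min(\diam E,\diam F).$$
The following argument is familiar for matrices with displacement structure \cite{BT}.

\begin{lemma}\label{block}
Let $B$ be the integral operator with kernel $D$ on a separated rectangle. Then $s_{j+2}(B)\le s_j(B)/2$. Consequently $\|B\|_{S_2}\le2\|B\|$, and $\|B\|_{S_q}\le c_q\|B\|$ for all $q>0$.
\end{lemma}

\begin{proof}
By symmetry suppose that $F$ has the smaller diameter, and take $c\in F$. By \eqref{comm}, $B-(Z-c)^{-1}B(Z-c)$ has rank at most two. We have $|z-c|\le\diam F$ on $F$ and $|z-c|\ge\dist(E,F)$ on $E$, and the claim follows.
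\end{proof}

\section{Counting Separated Rectangles}

In this section $1<p<\infty$, and implied constants depend only on $p$. Define
$$\beta_n=\sup\ \min_{1\le j\le n}\left(\int_{E_j}\int_{F_j}\left|\frac{\Phi(\zeta)-\Phi(\xi)}{\zeta-\xi}\right|^2d\sigma(\xi)\,d\omega(\zeta)\right)^{1/2}.$$
The supremum is over all choices of $n$ separated pairs $(E_j,F_j)$ whose $2n$ sets are pairwise disjoint. Let $N(\lambda)=\#\{n:\beta_n>\lambda\}$. This is the largest number of such pairs on each of which $D$ has norm greater than $\lambda$.

We first estimate a dyadic model of $T$. Since the measures have no regularity, the partitions must be adapted to $\Phi$, in the manner of Birman and Solomyak \cite{BS}.

Restrict $\sigma$ and $\omega$ to an arc $\Gamma$ of length $4\pi/3$, and identify $\Gamma$ with an interval of $\mathbb R$ by arc length. On $\Gamma$ the ratio of chord to arc lies between $2/5$ and $1$. For a half-open interval $Q\subset\mathbb R$, let $Q^-$ and $Q^+$ be its first and last eighths.

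\begin{lemma}\label{model}
Let $\Omega$ be the union of the disjoint rectangles $Q^-\times Q^+$, where $Q$ runs over the dyadic subintervals of generations $0,\dots,k$ of some interval. The operator $M$ with kernel $1_\Omega D$ satisfies $\|M\|_{S_p}^p\lesssim\sum\beta_n^p$. The same holds with $Q^+\times Q^-$ in place of $Q^-\times Q^+$.
\end{lemma}

\begin{proof}
The two cases are symmetric, and we may assume $\sum\beta_n^p<\infty$. The dyadic intervals of generations $0,\dots,k+3$ form a finite binary tree. For a connected subtree $G$, let $[G]$ be the union of its intervals of generation $k+3$, and let $M_G=1_{[G]}M1_{[G]}$.

For a vertex $R$, the points of $\Omega$ with exactly one coordinate in $R$ make up at most four rectangles. These are
$$R\times\bigcup_{Q^-\supset R}Q^+,\qquad\Big(\bigcup_{Q^+\supset R}Q^-\Big)\times R,$$
and possibly $Q^-\times Q^+$ for the parent and the grandparent of $R$. All four are separated, since $Q^-$ and $Q^+$ are $6|Q^-|$ apart. So if deleting an edge splits $G$ into $G'$ and $G''$, then $M_G-M_{G'}-M_{G''}$ is a sum of at most four blocks as in Lemma \ref{block}, all inside $[G]\times[G]$.

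\emph{Marking edges.} Call a set $\lambda$-small if it contains no separated pair on which $D$ has norm greater than $\lambda$. Visit the vertices from the bottom generation upward. At $Q$, let $G_Q$ consist of $Q$ and the descendants still joined to it by unmarked edges. If $[G_Q]$ is not $\lambda$-small, mark all edges at $Q$. The sets $[G_Q]$ for which this happens are disjoint, so at most $3N(\lambda)$ edges are marked. Suppose that a subtree $G$ has at least one edge and no marked edge. Then no marking took place at its top vertex $Q$, and $G\subset G_Q$. Hence $[G]$ is $\lambda$-small.

For $j\in\mathbb Z$, let $\mathcal E_j$ be the set of edges marked for $\lambda_j=2^{-j/(2p)}$. It is empty when $\lambda_j\ge\beta_1$. Give each edge the weight $\sum_j2^{-j}1_{\mathcal E_j}$, and let $w(G)$ be the total weight of the edges of $G$.

\emph{Splitting the tree.} Suppose $w(G)>0$. Choose a lowest vertex of $G$ such that the edges of $G$ at or below it have total weight greater than $w(G)/2$, and delete the edges at that vertex. Every remaining component $G'$ has $w(G')\le w(G)/2$, and
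$$M_G=\Delta_G+\sum_{G'}M_{G'},$$
where $\Delta_G$ is a sum of at most twelve separated blocks inside $[G]\times[G]$. Start with the whole tree and repeat until all components have weight zero. For such a component $M_G=0$, because either $G$ is a single vertex or $[G]$ is $\lambda_j$-small for every $j$. Thus $M=\sum\Delta_G$.

Let $\mathcal G_j$ be the family of subtrees in this process with $2^{-j-1}\le w(G)<2^{-j}$, and let $n_j$ be their number. They are disjoint, since the weight at least halves at each step. They contain no edge of $\mathcal E_i$ with $i\le j$. Therefore
$$n_j\le2^{j+1}\sum_{i>j}2^{-i}\cdot3N(\lambda_i).$$
As $\lambda_j^p=2^{-j/2}$, summing geometric series gives
\begin{equation}\label{count}
\sum_jn_j\lambda_j^p\lesssim\sum_i\lambda_i^pN(\lambda_i)\lesssim\sum_n\beta_n^p.
\end{equation}

\emph{Summing the pieces.} The operator $M_j=\sum_{G\in\mathcal G_j}\Delta_G$ is a direct sum, and each set $[G]$ involved is $\lambda_j$-small. By Lemma \ref{block}, $\|M_j\|\lesssim\lambda_j$ and $\|M_j\|_{S_1}\lesssim n_j\lambda_j$. Hence $\|\sum_{i\ge j}M_i\|\le c\lambda_j$ for some $c=c(p)$, and
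$$\#\{l:s_l(M)>2c\lambda_j\}\le\frac1{c\lambda_j}\Big\|\sum_{i<j}M_i\Big\|_{S_1}\lesssim\frac1{\lambda_j}\sum_{i<j}n_i\lambda_i.$$
Because $p>1$,
$$\|M\|_{S_p}^p\lesssim\sum_j\lambda_j^{p-1}\sum_{i<j}n_i\lambda_i\lesssim\sum_in_i\lambda_i^p,$$
and \eqref{count} completes the proof.
\end{proof}

\begin{theorem}\label{big}
Let $u$ be any nonconstant inner function, $f\in L^2$, and $1<p<\infty$. Then $A_f\in S_p$ if and only if $\{\beta_n\}\in\ell^p$. Moreover
$$\|A_f\|_{S_p}^p\asymp\sum_{n\ge1}\beta_n^p,$$
with constants depending only on $p$.
\end{theorem}

\begin{proof}
Suppose $A\in S_p$ and $\lambda<\beta_n$. By Lemmas \ref{rep} and \ref{block} there are unit vectors $g_j$ and $h_j$, supported on disjoint sets $F_j$ and $E_j$, with $\langle Tg_j,h_j\rangle\ge\lambda/2$ for $j\le n$. Ky Fan's inequality gives
$$\beta_n\le\frac2n\sum_{j\le n}s_j(A),$$
and Hardy's inequality gives $\|\beta\|_{\ell^p}\lesssim\|A\|_{S_p}$.

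For the converse we average over dyadic grids, following Petermichl \cite{Pet}. Take $a$ uniform in $[0,1]$ and, independently, $r\in[8,16]$ with density $1/(r\log2)$. Consider the intervals
$$Q=r\big(a+2^{-j}[l,l+1)\big),\qquad l\in\mathbb Z,\quad0\le j\le k.$$
At most two intervals of generation zero meet $\Gamma$. For $x<y$ in $\Gamma$, the probability that $(x,y)$ lies in some $Q^-\times Q^+$ is
$$\frac1{\log2}\int_{2^{3-k}}^{16}\Lambda\Big(\frac{y-x}r\Big)\frac{dr}r,\qquad\Lambda(t)=\max\Big(0,\frac18-\Big|t-\frac78\Big|\Big).$$
This equals an absolute constant $c>0$ when $y-x\ge2^{3-k}$, and it never exceeds $c$. Averaging both versions of Lemma \ref{model}, we obtain operators with $S_p$ norms $\lesssim\|\beta\|_{\ell^p}$ and kernels $\chi_kD$ on $\Gamma\times\Gamma$, where $0\le\chi_k\le1$ and $\chi_k\to1$ off the diagonal. A weak limit point has the same bound. By dominated convergence it satisfies \eqref{comm} on $\Gamma\times\Gamma$.

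Now cut $\T$ into three equal arcs. Any two of them lie in an arc $\Gamma$ as above, so by compression we have a solution of \eqref{comm} on each of the nine products of these arcs. Add these solutions and apply Lemma \ref{rep}.
\end{proof}

\begin{remark}
The criterion involves no cancellation. If two TTOs on $K_u$ satisfy $|D_{\Phi_1}|\le|D_{\Phi_2}|$, then $\|A_1\|_{S_p}\lesssim\|A_2\|_{S_p}$. For instance, the class of $\Phi$ for which $A\in S_p$ is preserved by composition with Lipschitz maps of the plane.
\end{remark}

\begin{remark}\label{sharp}
That comparison fails for $p\le1$, so the range in Theorem \ref{big} cannot be enlarged. Take $\psi\notin B_1$ with Lipschitz constant $1$ on $\T$, and let $u=z^n$. The function $\Phi_2=z$ gives $D=1$, an operator of rank one and norm one. The function $\Phi_1=\psi$ gives $|D|\le1$. As $n\to\infty$, the corresponding matrices, viewed as step functions, converge to $D_\psi$ in $L^2$ of Lebesgue measure on $\T^2$. By Peller's theorem \cite{PellerBook}, that kernel is of trace class only if $\psi\in B_1$. So the trace norms tend to infinity.
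\end{remark}

\section{Rational Approximation}

To reach small exponents we measure how close $\Phi$ is to rational functions $b/a$ of degree $n$. Let $q$ be a polynomial of degree at most $n$ that is nonzero a.e.\ for $\sigma$. Put
$$e_n(q,\zeta)=\inf_{a,b}\int\left|\frac{a(\xi)\Phi(\xi)-b(\xi)}{q(\xi)(\xi-\zeta)}\right|^2d\sigma(\xi),\qquad\rho_n^2=\inf_q\int e_n(q,\zeta)\,d\omega(\zeta).$$
Here $a,b$ run over the polynomials of degree at most $n$ with $a(\zeta)=q(\zeta)$ and $b(\zeta)=q(\zeta)\Phi(\zeta)$. The sequence $\rho_n$ is nonincreasing, and $\rho_0=\|D\|_{L^2}$.

Write $a=q+(\xi-\zeta)a_1$ and $b=q\Phi(\zeta)+(\xi-\zeta)b_1$. If $\rho_0<\infty$, this shows that $e_n(q,\zeta)$ is the squared distance from $D(\zeta,\cdot)$ to
$$V_n(q)=\{(a_1\Phi-b_1)/q:\ \deg a_1,\deg b_1<n\}\cap L^2(\sigma).$$
We will see that these spaces, which depend only on $\Phi$ and $n$ poles, approximate essentially as well as arbitrary subspaces. The result is in the spirit of the Adamyan--Arov--Krein theorem \cite{AAK}. The poles are supplied by the next lemma, an approximate form of the isotropic position of Barthe \cite{Barthe} and Forster \cite{Forster}.

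\begin{lemma}\label{balance}
Let $n\ge1$, and let $\mu$ be a positive measure on $\T$ of mass at most $n$ whose atoms have mass at most $1/8$. There is a vector $v=(v_1,\dots,v_{4n})$ of polynomials of degree less than $4n$, with no common zero, such that $\hat v=v/|v|$ satisfies
$$\int|\langle\hat v(\zeta),e\rangle|^2\,d\mu(\zeta)\le\frac12\qquad\text{for all unit vectors }e\in\mathbb C^{4n}.$$
\end{lemma}

\begin{proof}
Add a multiple of Lebesgue measure so that the mass is exactly $n$. Let $\gamma(z)=(1,z,\dots,z^{4n-1})$, and for an invertible matrix $G$ put
$$F(G)=\int\log|G\gamma|^2\,d\mu-\tfrac14\log|\det G|^2.$$
Let $x:[0,n)\to\T$ be the map with nondecreasing argument that carries Lebesgue measure to $\mu$. For $0\le t<1/4$ consider the $4n$ points $x_j(t)=x(t+j/4)$. The closed arc between cyclically consecutive points has mass at least $1/4$. By the hypothesis on atoms, the length of such an arc is bounded below. So the modulus of the Vandermonde determinant of these points is bounded below, uniformly in $t$. By Hadamard's inequality,
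$$F(G)=\int_0^{1/4}\log\frac{\prod_j|G\gamma(x_j(t))|^2}{|\det G|^2}\,dt$$
is bounded below, uniformly in $G$.

Choose $G$ with $F(G)\le\inf F+1/20$, and set $v=G\gamma$. Comparison with $(I-\frac12ee^*)^{1/2}G$ gives
$$-\frac1{20}\le\int\log\Big(1-\frac12|\langle\hat v,e\rangle|^2\Big)d\mu+\frac{\log2}4.$$
Since $\log(1-t)\le-t$, the integral in the lemma is at most $\frac1{10}+\frac12\log2<\frac12$.
\end{proof}

\begin{theorem}\label{small}
Let $u$ be any nonconstant inner function and $f\in L^2$. If $\rho_0<\infty$, then for all $n\ge0$
\begin{equation}\label{tails}
\sum_{j>2n}s_j(A_f)^2\le\rho_n^2,\qquad\rho_{16n}^2\le2\sum_{j>n}s_j(A_f)^2.
\end{equation}
For $0<p<2$, the operator $A_f$ is in $S_p$ if and only if $\{\rho_n/\sqrt{n+1}\}_{n\ge0}\in\ell^p$. The two norms are comparable, with constants depending only on $p$.
\end{theorem}

\begin{proof}
Projecting each row $D(\zeta,\cdot)$ onto $V_n(q)$ produces a kernel of rank at most $2n$. This gives the first inequality.

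For the second, we may take $n\ge1$. Write the Schmidt expansion as $T=\sum s_j\langle\cdot,g_j\rangle h_j$. Let $\Pi$ be the projection onto the span of the $h_j$ with $j\le n$, and let $l=\sum_{j\le n}|h_j|^2$. The measure $l\omega$ has mass at most $n$. Let $X$ be the set of its atoms of mass greater than $1/8$, so that $\#X\le8n$. Apply Lemma \ref{balance} to the restriction of $l\omega$ to $\T\setminus X$, and define on $\T$
$$r_{ik}=\frac{v_i\bar v_k}{|v|^2},\qquad q_0=z^{4n-1}|v|^2,\qquad q=q_0\prod_{x\in X}(z-x).$$
Both $q_0$ and $q_0r_{ik}$ are polynomials of degree at most $8n-2$. Also $\sum|r_{ik}|^2=1$ and $\deg q\le16n$. The zeros of $q$ on $\T$ are atoms of $\omega$, so they are null for $\sigma$.

Let $W$ be the space of $w\in L^2(\sigma)$ such that $\int wy\,d\sigma=0$ for all $y\in V_{16n}(q)$. Then
$$\int e_{16n}(q,\zeta)\,d\omega(\zeta)=\|T|_W\|_{S_2}^2.$$
Take $w\in W$ and put $g=Tw$. For $x\in X$ we have $D(x,\cdot)\in V_{16n}(q)$, so $g$ vanishes on $X$. For $r=r_{ik}$,
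\begin{equation}\label{commute}
(rg-T(rw))(\zeta)=\int\frac{r(\zeta)-r(\xi)}{\zeta-\xi}\,(\Phi(\zeta)-\Phi(\xi))\,w(\xi)\,d\sigma(\xi)=0,
\end{equation}
because the function of $\xi$ multiplying $w$ belongs to $V_{16n}(q)$.

The kernel of $\Pi$ is bounded in modulus by $\sqrt{l(\zeta)l(\eta)}$, and $\sum r_{ik}(\eta)\overline{r_{ik}(\zeta)}=|\langle\hat v(\eta),\hat v(\zeta)\rangle|^2$. Integrating over $(\T\setminus X)^2$, and using symmetry and the inequality of arithmetic and geometric means, we find
\begin{align*}
\sum_{i,k}\|\Pi(r_{ik}g)\|^2
&\le\iint|\langle\hat v(\eta),\hat v(\zeta)\rangle|^2\sqrt{l(\zeta)l(\eta)}\,|g(\zeta)g(\eta)|\,d\omega(\eta)\,d\omega(\zeta)\\
&\le\iint|\langle\hat v(\eta),\hat v(\zeta)\rangle|^2\,l(\eta)\,|g(\zeta)|^2\,d\omega(\eta)\,d\omega(\zeta)\le\frac12\|g\|^2.
\end{align*}
But $\sum\|r_{ik}g\|^2=\|g\|^2$. Together with \eqref{commute}, this yields
$$\|Tw\|^2\le2\sum_{i,k}\|(I-\Pi)T(r_{ik}w)\|^2.$$
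Sum over an orthonormal basis of $W$. Regarding $r_{ik}$ as a multiplication operator, we get
$$\|T|_W\|_{S_2}^2\le2\sum_{i,k}\|(I-\Pi)Tr_{ik}\|_{S_2}^2=2\|(I-\Pi)T\|_{S_2}^2.$$
This proves \eqref{tails}.

Each of the two conditions in the last assertion implies $\rho_0<\infty$. Put $t_n^2=\sum_{j>n}s_j^2$. For $p<2$ we have $t_n\ge\sqrt{n+1}\,s_{2n+1}$ and $t_{2^k-1}^p\le\sum_{i\ge k}2^{ip/2}s_{2^i}^p$. These give Stechkin's equivalence
$$\sum_{n\ge0}(n+1)^{-p/2}t_n^p\asymp\sum_js_j^p.$$
By \eqref{tails} and monotonicity we may replace $t_n$ by $\rho_n$.
\end{proof}

\section{One-component Inner Functions}

Suppose now that $u$ is one-component, that is, $\{|u|<\epsilon\}$ is connected for some $\epsilon\in(0,1)$. Implied constants may depend on $u$ and $p$.

Dyadic arcs are the half-open arcs obtained by repeatedly bisecting $\T$. For such an arc $Q$, let $3Q$ be the union of $Q$ and its neighbors of the same length. Let $Q_j$ be its $j$th ancestor, with $Q_0=Q$ and $Q_j=\T$ for all large $j$. The map $Q\mapsto Q_j$ is at most $2^{j+1}$ to one. Consequently
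\begin{equation}\label{anc}
\{x_Q\}\mapsto\Big\{\sum_{j\ge0}2^{-j\alpha}x_{Q_j}\Big\}\quad\text{is bounded on $\ell^p$ and on $\ell^\infty$ if }\alpha>1/p.
\end{equation}
For an arc $I$ set
$$\osc_k(I)=\min_{\deg P\le k}\frac1{\nu(I)}\int_I|\Phi-P|\,d\nu,$$
with value zero if $\nu(I)=0$. Let $r=\lfloor1/p\rfloor$ and $d=r+1$, so that $d>1/p$. Define
$$\|\Phi\|_{B_p(\nu)}^p=\osc_0(\T)^p+\sum_Q\osc_r(3Q)^p.$$

\begin{theorem}\label{onecomp}
Let $u$ be one-component, $f\in L^2$, and $0<p<\infty$. Then $A_f\in S_p$ if and only if $\|\Phi\|_{B_p(\nu)}<\infty$, and $\|A_f\|_{S_p}\asymp\|\Phi\|_{B_p(\nu)}$.
\end{theorem}

The two directions are Lemmas \ref{suff} and \ref{nec} below. For a finite Blaschke product the space is finite-dimensional and both sides vanish exactly for constant $\Phi$, so we exclude that case.

We use \cite[Theorem 1]{BesD}, applied to $u^2$. The measure $\nu$ is carried by isolated atoms, and its support has length zero. The complementary arcs, which we call gaps, have atoms as endpoints. Each atom borders two gaps, and its mass is comparable to the length of either.

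The function $u$ is analytic across each gap, with increasing argument, so one endpoint is an atom of $\sigma$ and the other is an atom of $\omega$. Adding up gaps gives
\begin{equation}\label{reg}
\nu(I)\gtrsim|I|\ \text{ if $I$ contains an atom},\qquad\sigma(I)\asymp\omega(I)\asymp|I|\ \text{ if $I$ contains two atoms}.
\end{equation}
Call an arc \emph{large} if it contains at least $R=4(d+3)$ atoms. If $I$ has at least two atoms and is not large, the masses and spacings of its atoms are all comparable to $|I|$. If moreover $I=3Q$, then $3Q_j$ is large for some fixed $j$.

\begin{lemma}\label{poly}
There is $c_0>0$ with the following property. If $I$ is large, $H$ is an arc with $|H|\le c_0|I|$, and $\deg P\le d$, then
$$|P(z)|\lesssim\Big(1+\frac{\dist(z,I)}{|I|}\Big)^d\frac1{|I|}\int_{I\setminus H}|P|\,d\sigma,\qquad z\in\mathbb C.$$
The same holds for $\omega$. For every arc $I$, the maximum of $|P|$ over the atoms in $I$ is at most a constant times its $\nu$-mean on $I$.
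\end{lemma}

\begin{proof}
Let $n=d+3$. We claim that a large arc $I$ contains $n$ atoms of $\sigma$ with spacings $\gtrsim|I|$. If all gaps meeting $I$ are shorter than $|I|/(8n)$, divide $I$ into $2n$ equal parts and choose an atom of $\sigma$ from every second part. Otherwise $I$ contains $2n$ consecutive atoms beginning at an endpoint of a gap of length at least $|I|/(8n)$. Adjacent gaps have comparable lengths, so the claim again follows.

Discard the last atom, so that the chordal distances are also $\gtrsim|I|$. Surround the others by subarcs of $I$ whose lengths and mutual distances are $\gtrsim|I|$. By \eqref{reg}, each has $\sigma$-measure $\gtrsim|I|$. If $c_0$ is small, $d+1$ of them miss $H$. In each of these choose a point where $|P|$ is at most its $\sigma$-mean, and apply Lagrange interpolation. The last assertion follows for large arcs. For the other arcs it holds because the atoms are boundedly many and have comparable masses.
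\end{proof}

\begin{lemma}\label{suff}
$\|A\|_{S_p}\lesssim\|\Phi\|_{B_p(\nu)}$.
\end{lemma}

\begin{proof}
Let $a_Q=\osc_r(3Q)$, let $P_Q$ be a minimizing polynomial, and put $b_Q=|Q|^{-1/2}\|\Phi-P_Q\|_{L^2(3Q,\nu)}$. Both $a_Q$ and $b_Q$ vanish unless $3Q$ has two atoms. If $Q'$ is a child or a neighbor of $Q$, then by \eqref{reg}
\begin{equation}\label{near}
\int_{3Q\cap3Q'}|P_Q-P_{Q'}|\,d\nu\lesssim|Q|(a_Q+a_{Q'}).
\end{equation}
At an atom $x$ we have $P_{Q'}(x)=\Phi(x)$ for all small $Q'\ni x$. Telescoping and using Lemma \ref{poly}, we get $|\Phi-P_Q|\lesssim a_Q+\sum a_{Q'}1_{Q'}$ on the atoms of $3Q$, the sum being over $Q'\subset3Q$ with $|Q'|\le|Q|$. Thus
$$b_Q\lesssim\sum_{k\ge0}\Big(2^{-k}\sum_{Q'\subset3Q,\ |Q'|=2^{-k}|Q|}a_{Q'}^2\Big)^{1/2}.$$
The $k$th term has $\ell^p$ norm $\lesssim2^{-k/\max(p,2)}\|a\|_{\ell^p}$. Hence $\|b\|_{\ell^p}\lesssim\|a\|_{\ell^p}$.

Suppose $p\le2$. Consider the sum of $1_{3Q\times Q}D_{\Phi-P_Q}$ over the arcs of one generation. It tends to zero off the diagonal as the generation increases. Telescoping gives
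\begin{equation}\label{tele}
D=D_{P_\T}+\sum_{Q\ne\T}\Big(1_{(3Q_1\setminus3Q)\times Q}\,D_{\Phi-P_{Q_1}}+1_{3Q\times Q}\,D_{P_Q-P_{Q_1}}\Big).
\end{equation}
The first kernel in parentheses has $L^2$ norm $\lesssim b_{Q_1}$. Cutting $Q$ into quarters divides it into separated blocks, so by Lemma \ref{block} its $S_p$ norm has the same bound. The second kernel has rank at most $r$ and $L^2$ norm $\lesssim a_Q+a_{Q_1}$. This follows from \eqref{near} and Lemma \ref{poly}, using Cauchy's estimate for the derivative if $3Q$ is large and the spacing of the atoms if it is not. Similarly $D_{P_\T}$ has rank at most $r$ and norm $\lesssim\osc_0(\T)$.

For $p\le1$ we sum \eqref{tele} using $\|\sum B_i\|_{S_p}^p\le\sum\|B_i\|_{S_p}^p$. For $1<p\le2$ we have $r=0$, so only the first kernels are present, and they live on disjoint rectangles. For such operators the same inequality holds, by interpolation between $p=1$ and $p=2$. In both cases the sum solves \eqref{comm}, and Lemma \ref{rep} applies.

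Suppose $p>2$, so again $r=0$. If $3Q$ has two atoms, let $G_Q$ be the $L^2$ norm of $D$ on the set $\Omega_Q$ where $|\zeta-\xi|\ge|Q|/8$ and at least one variable is in $3Q$. We have $\|\Phi-P_Q\|_{L^2(3Q_j,\nu)}\lesssim|Q_j|^{1/2}\sum_{i\le j}b_{Q_i}$. Splitting $\Omega_Q$ according to the first arc $3Q_j$ that contains both variables gives
$$G_Q\lesssim\sum_j2^{-j/2}b_{Q_j}.$$
By \eqref{anc}, $\|G\|_{\ell^p}\lesssim\|b\|_{\ell^p}$. Now let $E,F$ be a separated pair of nonempty sets of atoms. Take a smallest $Q$ that meets the set of smaller diameter and has $|Q|\ge\min(4\dist(E,F),2\pi)$. Then $3Q$ has two atoms and $E\times F\subset\Omega_Q$. Therefore $N(\lambda)\le\lambda^{-2}\sum_{G_Q>\lambda}G_Q^2$, and
$$\sum\beta_n^p=p\int_0^\infty\lambda^{p-1}N(\lambda)\,d\lambda\lesssim\sum G_Q^p.$$
Theorem \ref{big} finishes the proof.
\end{proof}

The converse uses the idea behind Theorem \ref{small}. If $Tv$ is concentrated where the leading singular vectors have little mass, then it is controlled by the remaining singular values.

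\begin{lemma}\label{nec}
$\|\Phi\|_{B_p(\nu)}\lesssim\|A\|_{S_p}$.
\end{lemma}

\begin{proof}
Let $T\in S_p$ be as in Lemma \ref{rep}. Its transpose $T^t$ satisfies \eqref{comm} with $\sigma$ and $\omega$ interchanged. Until the last step we consider only those $Q$ for which $3Q$ is large. Put
$$o_Q=|Q|^{-1/2}\min_{\deg P\le d}\|\Phi-P\|_{L^2(3Q,\nu)},$$
and let $P_Q$ now denote the minimizer. Then $o_Q\lesssim o_{Q_1}$, and by Lemma \ref{poly}
\begin{equation}\label{step}
|P_Q(z)-P_{Q_1}(z)|\lesssim o_{Q_1}\big(1+\dist(z,Q)/|Q|\big)^d.
\end{equation}

\emph{Step 1: test functions.} Let $I=3Q$ and $F=I\setminus H$, where $H$ is an arc, possibly empty, with $|H|\le c_0|I|$. A test function is a unit vector $v\in L^2(F,\sigma)$ with $\int\xi^jv\,d\sigma=0$ for $0\le j<d$. Define test functions in $L^2(F,\omega)$ in the same way. Let $\tau$ be the supremum of $\|Tv\|$ and $\|T^tv\|$ over test functions of the respective kinds. We claim that
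\begin{equation}\label{test}
o_Q\lesssim\tau.
\end{equation}
In particular the sequence $\{o_Q\}$ is bounded.

The operator $1_IT1_F$ is within $\tau$ in norm of an integral operator whose kernel $L(\zeta,\xi)$ is a polynomial in $\xi$ of degree less than $d$. Take the commutator of the difference with $Z-c$, where $c\in I$. We find that
$$\Phi(\zeta)-\Phi(\xi)-(\zeta-\xi)L(\zeta,\xi)$$
has operator norm at most $2|I|\tau$ on $I\times F$. Its rank is at most $d+2$, so its $L^2$ norm is $\lesssim|I|\tau$. Let $P$ be the best approximation to $\Phi$ in $L^2(F,\sigma)$ of degree at most $d$. The kernel above equals $\pi_\zeta(\xi)-(\Phi-P)(\xi)$, where $\pi_\zeta$ is a polynomial of degree at most $d$ with $\pi_\zeta(\zeta)=(\Phi-P)(\zeta)$. The two terms are orthogonal in $L^2(F,\sigma)$. So \eqref{reg} and Lemma \ref{poly} give
$$\|\Phi-P\|_{L^2(F,\sigma)}+\|\Phi-P\|_{L^2(I,\omega)}\lesssim|I|^{1/2}\tau.$$
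Using $T^t$ we obtain a polynomial $\tilde P$ satisfying this with $\sigma$ and $\omega$ interchanged. By Lemma \ref{poly}, $|P-\tilde P|\lesssim\tau$ on $I$, and \eqref{test} follows.

\emph{Step 2: localization.} Let $J\ge1$ and $M$ be large integers, to be chosen in that order. If $v$ is a test function and $\zeta$ is away from $F$, the moment conditions allow us to subtract $P_Q$ from $\Phi$:
\begin{equation}\label{far}
Tv(\zeta)=(\Phi-P_Q)(\zeta)\int\frac{v(\xi)\,d\sigma(\xi)}{\zeta-\xi}-\int\frac{(\Phi-P_Q)(\xi)v(\xi)}{\zeta-\xi}\,d\sigma(\xi).
\end{equation}
Let $\zeta\in3Q_j\setminus3Q_{j-1}$ with $j\ge2$. The first integral is $O(2^{-j(d+1)}|Q|^{-1/2})$, again by the moment conditions. The second is $O(2^{-j}|Q|^{-1/2}o_Q)$. By \eqref{step},
$$\|\Phi-P_Q\|_{L^2(3Q_j,\nu)}\lesssim(2^j|Q|)^{1/2}\sum_{i\le j}2^{(j-i)d}o_{Q_i}.$$
Summing over $j>J$ gives
\begin{equation}\label{outer}
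\|1_{\T\setminus3Q_J}Tv\|\lesssim2^{-J/2}\sum_{i\ge0}2^{-id}o_{Q_i}.
\end{equation}

By a \emph{hole} for $Q$ we mean a large arc $3Q'$, where $Q'\subset3Q_J$ is dyadic and $|Q'|=2^{-M}|Q|$. Given a hole, let $H$ be the concentric arc of length $c_0|I|$. For large $M$ the hole is at distance $\gtrsim|Q|$ from $F$, so \eqref{far} gives $|Tv|\lesssim|Q|^{-1/2}(|\Phi-P_Q|+o_Q)$ there. The ancestor $Q^*=Q'_{M+J+1}$ satisfies $3Q^*\supset3Q_J$. By Lemma \ref{poly}, $o_Q+|P_Q-P_{Q^*}|\le c_Jo_{Q^*}$ on $3Q_J$. Passing from $P_{Q^*}$ down to $P_{Q'}$ by \eqref{step}, we obtain
\begin{equation}\label{inner}
\|1_{3Q'}Tv\|\le c_J2^{-M/2}\sum_{i=0}^{M+J+1}o_{Q'_i}.
\end{equation}
Here and below $c_J$ denotes a constant independent of $M$.

Write $T=\sum s_j\langle\cdot,g_j\rangle h_j$ and let $\mu_k=\sum_{j\le k}(|g_j|^2\sigma+|h_j|^2\omega)$, a measure of mass at most $2k$. Say that $Q$ is \emph{$k$-good} if $\mu_k(Y)\le1/4$, where $Y$ is either $3Q_J$ or $3Q_J$ with one hole removed. In the first case we take $H$ empty. Every $Q$ is $0$-good. If $Q$ is $k$-good, the projection $\Pi$ onto the span of $h_1,\dots,h_k$ satisfies $\|\Pi1_Y\|\le\|\Pi1_Y\|_{S_2}\le1/2$. Hence
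$$\|Tv\|\le s_{k+1}+\|\Pi Tv\|\le s_{k+1}+\tfrac12\|Tv\|+\|1_{\T\setminus Y}Tv\|.$$
The same estimates hold for $T^t$. From \eqref{test}, \eqref{outer} and \eqref{inner} we conclude that
\begin{equation}\label{key}
o_Q\lesssim s_{k+1}+2^{-J/2}\sum_{i\ge0}2^{-id}o_{Q_i}+c_J2^{-M/2}\sum_{i=0}^{M+J+1}o_{Q'_i}.
\end{equation}
The last sum is absent if there is no hole, and the implied constant is independent of $J$ and $M$.

\emph{Step 3: at most $c_{J,M}\,k$ arcs fail to be $k$-good.} Let $\epsilon=2^{-J-M}/12$. Using quantiles of the atomic measure $\mu_k$, choose a set $X_0$ of $O(k/\epsilon)$ atoms that meets every dyadic arc of $\mu_k$-measure greater than $\epsilon$. Form $X$ by adding to $X_0$ the $R$ atoms that follow each of its points.

Suppose $Q$ is not $k$-good. Then some $Q'\subset3Q_J$ of length $2^{-M}|Q|$ contains a point $x\in X_0$. If $3Q'$ is large it is a hole, so $3Q_J\setminus3Q'$ also meets $X_0$. If it is not large, one of the $R$ atoms following $x$ lies outside $3Q'$, at distance $\lesssim\nu\{x\}\lesssim2^J|Q|$ from $x$. In either case $X$ has two points within $c_J|Q|$ of $Q$ whose arc distance is at least $2^{-M}|Q|$.

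We count such $Q$ as one counts well-separated pairs \cite{CK}. Order $X$ so that each $x_i$ is as far as possible from its predecessors, and call that arc distance $\delta_i$, with $\delta_1=\infty$. The $\delta_i$ are nonincreasing, and every point of $X$ is within $t$ of $\{x_i:\delta_i\ge t\}$. Take $t=2^{-M}|Q|/3$. Our two points are then within $t$ of distinct points $x_a,x_b$ of this set, with $a<b$. So $t\le\delta_b\le c_J|Q|$ and $\dist(x_b,Q)\le c_J|Q|$. For fixed $b$, only $c_{J,M}$ arcs $Q$ satisfy these inequalities. This proves the claim.

\emph{Step 4: summation.} Let $k$ range over $0,1,2,4,8,\dots$. Let $k(Q)$ be the largest such $k$ for which $Q$ is $k$-good, if there is one. By Step 3, each value $k$ occurs in this way at most $c_{J,M}(k+1)$ times. For each remaining $Q$ choose a good value $k(Q)$, so large that the numbers $s_{k(Q)+1}^p$ for these arcs sum to at most $\|T\|^p$. Then $y_Q=s_{k(Q)+1}$ satisfies $\|y\|_{\ell^p}\le c_{J,M}\|T\|_{S_p}$.

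With these choices \eqref{key} reads $o\le cy+Wo$, where $W$ is a positive linear operator on sequences. For fixed $i\le M+J+1$, the map $Q\mapsto Q'_i$ is at most $c_J$ to one. By this and \eqref{anc}, the norms of $W$ on $\ell^p$ and $\ell^\infty$ are
$$\lesssim2^{-J/2}+c_J2^{-M/2}(M+J+2)^{\max(1,1/p)}.$$
Choose $J$, and then $M$, to make both norms at most $1/2$. Since $o$ is bounded, iteration gives $o\le c\sum_{n\ge0}W^ny$. Thus $\|o\|_{\ell^p}\lesssim\|T\|_{S_p}$.

\emph{Step 5: lowering the degree.} The kernel in \eqref{comm} has rank at most two and operator norm at most $2\|T\|$. So $\Phi$ is within $O(\|T\|)$ of a constant in $L^2(\nu)$. Hence both $\osc_0(\T)$ and the coefficient of $z^d$ in $P_\T$ are $O(\|T\|)$. By \eqref{step}, the coefficient of $z^d$ in $P_{Q_{i-1}}-P_{Q_i}$ is $O((2^i|Q|)^{-d}o_{Q_i})$. Remove from $P_Q$ the top term of its Taylor expansion at a point of $Q$. This gives
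$$\osc_r(3Q)\lesssim\sum_{i\ge0}2^{-id}o_{Q_i}+|Q|^d\|T\|.$$
As $dp>1$, the right side has $\ell^p$ norm $\lesssim\|T\|_{S_p}$. Finally, if $3Q$ is not large, its oscillation is either zero or $\lesssim\osc_r(3Q_j)$, where $j$ is fixed and $3Q_j$ is large.
\end{proof}

\begin{remark}
Replacing $u$ by $\bar\alpha u$, with $|\alpha|=1$, does not change $K_u$. So all three theorems hold for any pair of Clark measures with parameters $\alpha$ and $-\alpha$.
\end{remark}

\end{document}
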